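# Equivalence of Five-Dimensional Vector Addition Systems Is coNEXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reachability set of a vector addition system (VAS) consists of the configurations reachable from its source. Hopcroft and Pansiot proved in 1979 that containment and equivalence of these sets are decidable for VAS of dimension at most five, and for two-dimensional VAS with states (2-VASS). The exact complexity has remained open. We prove that both problems are coNEXPTIME-complete for 4-VAS and 5-VAS under binary encoding, and coNP-complete under unary encoding. For 3-VAS and 2-VASS under binary encoding, we prove that they are PSPACE-complete. For 2-VASS this improves a doubly exponential time bound from 1986. The upper bounds for VAS build on the generalized transformation areas of Chen, Fu, and Fu. In dimension five, we reduce the number of factors in their factorization of reachability from a polynomial to an absolute constant.

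## 1 Introduction

A $d$-dimensional vector addition system ($d$-VAS) is a finite set of integer vectors, called transitions, that act by addition on $d$ counters. A transition is blocked if it would make a counter negative. Adding a finite control gives vector addition systems with states (VASS). Both are standard formulations of Petri nets.

Three problems about the set of reachable configurations have been studied since the 1970s. *Reachability* asks whether it contains a given configuration. *Containment* asks whether the set of one system is included in that of another, and *equivalence* asks whether the two sets coincide. Rabin and Hack showed that the last two problems are undecidable [10], and Jančar showed that five unbounded places suffice for this [14]. Hopcroft and Pansiot [11] proved that the reachability sets of 5-VAS and 2-VASS are effectively semilinear, so all three problems are decidable for these classes. They also showed that semilinearity fails with one more counter.

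The complexity of reachability in both classes is now known. Blondin et al. [1] proved PSPACE-completeness for 2-VASS under binary encoding. Recently, Chen, Fu, and Fu [2] proved PSPACE-completeness for 5-VAS, and Kamiński and Lasota [15] showed that hardness already holds for 3-VAS.

Much less is known about containment and equivalence. For 2-VASS, the last published analysis that we know of is the doubly exponential time bound of Howell, Rosier, Huynh, and Yen [12]. For 5-VAS, the results of [2] give semilinear representations of doubly exponential size under binary encoding. Comparing these yields an elementary upper bound, far above PSPACE. Bounds on run lengths do not close the gap, because a configuration that distinguishes two systems may itself be huge. This leaves two questions: how hard are the two problems, and do 5-VAS and 2-VASS again have the same complexity?

### 1.1 Our Results

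**Complexity of Containment and Equivalence.** We answer both questions.

**Theorem 1.1.** *Containment and equivalence for 4-VAS and for 5-VAS are coNEXPTIME-complete under binary encoding and coNP-complete under unary encoding.*

**Theorem 1.2.** *Containment and equivalence for 3-VAS and for 2-VASS are PSPACE-complete under binary encoding.*

Under binary encoding, the problems are thus complete for the following classes.

| | 2-VASS | 3-VAS | 4-VAS and 5-VAS |
|---|---|---|---|
| Reachability [1, 2, 15] | PSPACE | PSPACE | PSPACE |
| Containment and equivalence | PSPACE | PSPACE | coNEXPTIME |

**Constant Factorization.** In every fixed dimension, Chen, Fu, and Fu express reachability through compositions of polynomially many simple relations. In dimension five we need only a constant number. Here and in the next theorem, "polynomial" refers to the unary size.

**Theorem 1.3.** *There is an absolute constant $c$ such that the reachability relation of every 5-VAS is a union of compositions of at most $c$ factors. Each factor is one of the following:*

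1. *a single step;*
2. *reachability between configurations of polynomial norm;*
3. *reachability with three polynomially bounded counters;*
4. *reachability between configurations that exceed a polynomial threshold on the same three counters.*

**Computing Reachability Sets.** A hybrid set [3] is a linear set whose periods have costs, with a bound on the total cost. The constant factorization lets us compute with such sets.

**Theorem 1.4.** *The reachability set of a 5-VAS can be computed in polynomial time as a union of hybrid sets whose bases, periods, and costs have polynomial norm.*

### 1.2 Future Work

Our results place the binary problems for 2-VAS in PSPACE and the unary problems for 3-VAS in coNP, but we have no matching lower bounds in these two cases. We also leave open whether the factorization of [2] can be made constant in higher dimensions, and whether equivalence is decidable for 6-VAS.

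### 1.3 Organization

Section 2 outlines the proofs, and Section 3 collects definitions and known tools. Section 4 establishes the constant factorization, and Section 5 derives the upper bounds in dimension five. Section 6 treats 3-VAS and 2-VASS. Section 7 proves the lower bounds. Appendix A proves an auxiliary proposition on two counters.

## 2 Technical Overview

### 2.1 Transformation Areas and Windows

Our starting point is the main tool of [2], which refines techniques of van Leeuwen [17] and of Hopcroft and Pansiot [11]. When two coordinates of a VAS are bounded, their values form a finite graph. Since the VAS has no states of its own, a cycle of this graph can be rotated and moved to a *peak state*, where the first bounded coordinate is largest. All cycles can therefore be gathered in one place and reordered. Consequently, between two configurations that are large on the remaining coordinates, those coordinates behave like integer counters.

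The resulting factorization has polynomially many factors. This is too many for computing a reachability set, since every factor may enlarge its description polynomially.

Long factorizations arise when a large value travels among three or more counters, while no three are ever large together. Consider a *window* of the run in which counter $i$ is emptied and counter $k$ is filled, while counter $j$ stays large. Some cycle that decreases $i$ is repeated many times in this window. Deleting copies of it leaves all three counters large at the end of the window.

The deletion changes the target of the run. However, the cycles of four windows on the same three counters are linearly dependent, so the change can be undone in later windows. Doing this at both ends of the run gives two configurations that are large on the same three counters. Everything between them is a single factor.

### 2.2 The Size of Counterexamples

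The size of a smallest counterexample to containment is governed by a common multiple of the moduli that occur in the two sets. For 5-VAS, Theorem 1.4 makes this multiple exponential in the unary size.

For 3-VAS and 2-VASS we save one exponential, by showing that few moduli matter. In a 3-VAS, one narrowest cycle of each sign can be moved to the peak state, where it replaces the other cycles. In a 2-VASS, six cycles per state play a similar role.

### 2.3 Exponentially Many Moduli in Dimension Four

For the lower bound, a system guesses an exponentially large number $m$ and then repeatedly outputs exactly $m$. Three bounded counters have no zero tests, but they can compare three linear forms in a cycle. Every inexact round then lowers $m$ irreversibly, which is visible in the output. The same three coordinates also store the control state, so four dimensions suffice.

## 3 Preliminaries

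We write $\|x\|$ for the maximum norm and $\operatorname{supp}(x)$ for the support of a vector. For a finite set $P$ of vectors, $P^*$ is the set of its nonnegative integer combinations, and $\operatorname{cone}(P)$ is the set of its nonnegative rational combinations. A *linear set* $b+P^*$ has *base* $b$ and *periods* $P$.

**VASS and VAS.** A $d$-VASS is a finite directed graph $(Q,T)$ whose edges carry vectors in $\mathbb Z^d$. A configuration $q(x)$ consists of a state $q$ and a vector $x\in\mathbb N^d$. The *effect* $\operatorname{eff}(\pi)$ of a path is the sum of its vectors. A path from $x$ to $y$ is a path with effect $y-x$, and its intermediate vectors may be negative. It is a *run* if they are all nonnegative, that is, if $x$ dominates a vector called $\operatorname{drop}(\pi)$.

A $d$-VAS $V$ is a $d$-VASS with one state, so that $T\subseteq\mathbb Z^d$. We write $\operatorname{Reach}_V$ for its reachability relation and $\operatorname{Reach}_V(s)$ for the set reachable from $s$. For a set $I$ of coordinates, $[\![V]\!]_{I,B}$ is the VASS that stores these coordinates in states from $[0,B]^I$. Its runs are the runs of $V$ that keep the coordinates in $I$ at most $B$.

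**Problems and Sizes.** Containment asks whether $\operatorname{Reach}_{V_1}(s_1)\subseteq\operatorname{Reach}_{V_2}(s_2)$, and equivalence asks for equality. For VASS these are sets of configurations, with states identified by name.

The input has unary size $N$ and binary size $n$, so $N\le 2^{O(n)}$. The number $E\ge1$ bounds the norms of all transitions. *Polynomial* means $N^{O(1)}$, except in the names of complexity classes and in reductions. *Exponential* means $2^{n^{O(1)}}$.

**Transformation Areas.** We use two results of Chen, Fu, and Fu. The second is their quantitative form of a theorem of van Leeuwen.

**Theorem 3.1** ([2, Section 4 and Appendix B]). *Let $V$ be a $d$-VAS with $d\ge3$. A pair $x,y\in\mathbb N^d$ belongs to $\operatorname{Reach}_V$ in each of the following cases.*

1. *Some path from $x$ to $y$ keeps two given coordinates in $[0,B]$, and all other coordinates of $x$ and $y$ are at least $d(B+1)^2E$.*
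2. *Each of $x$ and $y$ has $d-1$ coordinates that are at least $2dE(E+1)$, and $y-x\in T^*$.*

**Linear Path Schemes.** Runs with two counters have a flat normal form.

**Theorem 3.2** ([1, Theorem 1]). *For every 2-VASS there is $L\le(|Q|+E)^{O(1)}$ such that any two configurations joined by a run are joined by a run*
$$\alpha_0\theta_1^{\nu_1}\alpha_1\cdots\theta_m^{\nu_m}\alpha_m,$$
*where the $\theta_i$ are cycles, $\nu_i\ge1$, $|\alpha_0\theta_1\alpha_1\cdots\theta_m\alpha_m|\le L$, and $m=O(|Q|^2)$.*

We call $\theta_i^{\nu_i}$ a *block* with *count* $\nu_i$. The configurations at the ends of the $\alpha_i$ are the *cut points*. Put $G:=LE$. For $\kappa\ge1$, the paths $\alpha_i$ and the blocks of count at most $\kappa$ together change any coordinate by at most $\kappa G$.

**Lemma 3.3.** *Change the counts of such a run to other positive values. Suppose that, in each coordinate, every cut point either keeps its value or receives a value at least $G$. Then the result is a run.*

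*Proof.* Each $\alpha_i$ has an end at a cut point, and so do the first and last iterations of each block. In each coordinate, these paths are either traversed as before or stay within $G$ of a value at least $G$. The other iterations of a block lie between the first and the last. ∎

**Integer Programming.** In a constant number of variables, integer programs can be solved in time polynomial in their bit length [18]. We also use the following classical description of their solutions.

**Lemma 3.4** ([8], [20, Section 17.1]). *Let $Ax\ge b$ be an integer system in $k$ variables, and let $\Delta\ge1$ bound the absolute values of the subdeterminants of $(A\ b)$. Its solutions in $\mathbb N^k$ form a set $X_0+P^*$, where $X_0$ and $P$ have norm at most $(k+1)\Delta$. The set $P$ depends only on $A$ and has one vector on each extreme ray of $\{x\ge0:Ax\ge0\}$.*

**Small Sets.** A set or relation is *small* if it is given as a union of polynomially many projections of solution sets, over $\mathbb N$, of linear systems. Each system must have a constant number of variables and constraints, and polynomially bounded entries. A constant number of intersections, products, projections, and compositions preserves smallness and takes polynomial time.

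**Theorem 3.5** ([22, Theorems 3.1 and 4.1]). *Fix $d$.*

1. *For $P\subseteq\mathbb Z^d$ of polynomial norm, $P^*$ can be written in polynomial time as a union of sets $b+S^*$ with $S\subseteq P$, $|S|\le d$, and $b$ of polynomial norm.*
2. *The Parikh image of a polynomial-size automaton over $d$ letters can be written in polynomial time as a union of linear sets of polynomial norm with at most $d$ periods each.*

By Lemma 3.4 and the first item, a small subset of $\mathbb N^d$ can be rewritten in polynomial time as a union of linear sets of polynomial norm with at most $d$ periods each.

Now take a VASS of fixed dimension and polynomial size. Spelling its transitions as words over $2d$ letters, the second item shows that the relation "some path from $p$ to $q$ has effect $y-x$" is small. Moreover, dynamic programming lists the pairs $(\operatorname{eff},\operatorname{drop})$ of all paths from $p$ to $q$ of a given polynomial length.

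**Hybrid Sets.** Following [3], a *hybrid set* has the form $\{b+P\lambda:\lambda\in\mathbb N^k,\ \langle c,\lambda\rangle\le K\}$, where $b$, $P$, and the *costs* $c$ are nonnegative. A *hybrid description* of $X$ is a list of polynomially many hybrid sets with union $X$. Each must have a constant number of periods, $b,P,c$ of polynomial norm, and $K$ of polynomial bit length.

**Lemma 3.6.** *Given a hybrid description of $X$ and a small relation $R$, a hybrid description of $R(X)$ can be computed in polynomial time.*

*Proof.* Fix one hybrid set. The pairs $(y,k)$ such that $y\in R(b+P\lambda)$ and $k=\langle c,\lambda\rangle$ for some $\lambda$ form a small set. Rewrite it as a union of linear sets, and read the last coordinate as the cost. A linear set with base $(b',k_0)$ becomes a hybrid set with base $b'$ and bound $K-k_0$. It is discarded if $K<k_0$. ∎

## 4 Constant Factorization of 5-VAS Reachability

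Fix a $d$-VAS $V$ with $3\le d\le5$ and a source $s$. Put
$$C_0:=10E(E+1),\qquad B:=C_0+E,\qquad C:=C_0+5(2B+1)^2E+\|s\|.$$
For a set $J$ of $d-2$ coordinates, let
$$\mathcal A_J:=\{x\in\mathbb N^d:x(j)\ge C\text{ for all }j\in J\},\qquad Z_J:=\operatorname{Reach}_V\cap(\mathcal A_J\times\mathcal A_J).$$

Suppose now that $d=5$. Let $L$ and $G=LE$ be the bounds of Theorem 3.2 for 2-VASS with $(C+1)^3$ states and norm $E$. Put
$$\kappa:=6CG^3,\qquad H_0:=C+\kappa G,\qquad H:=H_0+\kappa G+E.$$
All these numbers are polynomial. A configuration is *low* if all its coordinates are below $H$. A *slab run* is a run in which some three coordinates stay at most $H+E$.

Let $F\subseteq\operatorname{Reach}_V$ be the union of the identity, the one-step relation, the relations $Z_J$, and the set of pairs joined by a slab run.

**Theorem 4.1** (Constant Factorization). *There is an absolute constant $c$ such that, in every 5-VAS, the endpoints of a run without low configurations belong to $F^c$.*

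Theorem 1.3 follows by cutting a run at its first and last low configurations.

### 4.1 Large Coordinates Are Integer Counters

We first combine the two parts of Theorem 3.1, in the spirit of [11]. Here $3\le d\le5$, and $I$ is the pair of coordinates outside $J$. Let $\mathcal T$ be the set of configurations with at least $d-1$ coordinates of value at least $C_0$.

**Lemma 4.2.** *For $x,y\in\mathcal A_J$, the following are equivalent.*

1. *$(x,y)\in Z_J$.*
2. *Some path from $x$ to $y$ is nonnegative on $I$.*
3. *Either (a) some path from $x$ to $y$ stays in $[0,B]$ on $I$, or (b) there are runs from $x$ to some $x'\in\mathcal T$ and from some $y'\in\mathcal T$ to $y$, each shorter than $(B+1)^2$, with $y'-x'\in T^*$.*

*In particular, $Z_J$ is small and can be computed in polynomial time.*

*Proof.* Item 1 trivially implies item 2, and item 3 implies item 1 by Theorem 3.1.

Take a path as in item 2 that does not witness (a). At some position, a coordinate in $I$ is at least $C_0$. The prefix up to the first such position is empty or stays in $[0,B]$ on $I$. Delete from this prefix all infixes with zero effect on $I$. The result is shorter than $(B+1)^2$ and has the same final values on $I$. It keeps the coordinates in $J$ at least $C-(B+1)^2E\ge C_0$, so it is a run to some $x'\in\mathcal T$.

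Treat the suffix after the last such position symmetrically to obtain $y'$. The unused transitions sum to $y'-x'$, which proves (b).

Conditions (a) and (b) define small relations by the remarks after Theorem 3.5. ∎

### 4.2 Windows

From now on $d=5$. A configuration is *thin* if at most two of its coordinates are at least $C$.

**Definition 4.3.** A *window of type $J$* is either a single configuration in $\mathcal A_J$, or a run of thin configurations such that, for some ordering $i,j,k$ of $J$:

- coordinate $i$ is at least $H$ at the start, and coordinate $k$ is at least $H$ at the end;
- coordinate $j$ is at least $H-E$ throughout;
- every coordinate other than $j$ is at most $H+E$ throughout.

This definition is symmetric under reversal. The endpoints of every window belong to $F$.

**Lemma 4.4.** *A run that contains no low configuration and no window is a slab run.*

*Proof.* All configurations of the run are thin. It suffices to show that at most two coordinates ever reach $H$. Otherwise, take a shortest subrun $c_0,\ldots,c_b$ in which three coordinates reach $H$. Since $H-E\ge C$, thinness gives $b\ge2$.

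By minimality, some coordinate $i$ reaches $H$ only at $c_0$, and some coordinate $k$ reaches $H$ only at $c_b$. Also by minimality, only one coordinate $j$ reaches $H$ in $c_1,\ldots,c_{b-1}$. None of these configurations is low, so $j$ is at least $H$ in all of them. Hence the subrun is a window, a contradiction. ∎

The next lemma deletes repetitions of a cycle, as in the translated families of [2].

**Lemma 4.5.** *Consider a window of type $J$ from $x$ to $y$. There is a run $\alpha\theta^\kappa\beta$ from $x$ to $y$ such that:*

1. *$\operatorname{eff}(\theta)$ is supported in $J$ and has norm at most $G$;*
2. *for $C\le r\le\kappa$, the path $\alpha\theta^{\kappa-r}\beta$ is a run from $x$ to some $u\in\mathcal A_J$ with $(x,u)\in F$.*

*Proof.* For a single configuration, take all three paths empty.

Otherwise, coordinates $j$ and $k$ are at least $C$ at $y$, so $y(i)<C$ by thinness. Take the longest prefix of the window along which coordinate $i$ is at least $H_0$. This coordinate decreases by more than $H-H_0-E=\kappa G$ along the prefix. Coordinate $j$ is also at least $H_0$ there, so the other three coordinates are below $C$.

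Store these three coordinates in states, and subtract $H_0$ from $i$ and $j$. Apply Theorem 3.2, and add $H_0$ back. In the resulting run, some cycle $\theta$ with $\operatorname{eff}(\theta)(i)<0$ has count more than $\kappa$, since otherwise the decrease would be at most $\kappa G$. The effect of $\theta$ is supported in $\{i,j\}$.

Append the rest of the window, and write the whole run as $\alpha\theta^\kappa\beta$. Along it, coordinate $j$ is at least $H_0$, and the coordinates outside $\{i,j\}$ are at most $H+E$.

Deleting $r$ copies of $\theta$ shifts $\beta$. The shift raises coordinate $i$ by at least $r$, changes coordinate $j$ by at most $\kappa G$, and leaves the other coordinates unchanged. The result is therefore a slab run. It ends with coordinates $i$ and $j$ at least $C$ and coordinate $k$ at least $H$. ∎

### 4.3 Proof of the Factorization Theorem

*Proof of Theorem 4.1.* Choose a maximal family of windows of the run with pairwise disjoint sets of positions, and fix a type for each. Consider subruns that either contain or avoid each chosen window. We show by induction on $t$ that, if such a subrun contains chosen windows of at most $t$ types, then its endpoints belong to $F^{c_t}$. Here $c_0:=1$ and $c_t:=8c_{t-1}+23$. There are ten types, so $c:=c_{10}$ proves the theorem.

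For $t=0$, the subrun contains no window, by maximality. Lemma 4.4 applies.

For $t>0$, pick a type $J$ that occurs. The chosen windows of type $J$ cut the subrun into pieces with at most $t-1$ types, joined to those windows by single steps. If there are at most seven such windows, we have at most eight pieces, seven windows, and fourteen steps, and we are done.

Otherwise, let $w_1,\ldots,w_4$ be the first four windows of type $J$. Replace each $w_g$ by the run $\alpha_g\theta_g^\kappa\beta_g$ of Lemma 4.5. The four effects $\operatorname{eff}(\theta_g)$ lie in the three-dimensional space supported in $J$. By Cramer's rule, there is a nonzero integer vector $z$ with
$$\sum_{g=1}^4z_g\operatorname{eff}(\theta_g)=0,\qquad\|z\|\le6G^3.$$
We may assume that its first nonzero entry $z_h$ is positive.

Change the exponent of each $\theta_g$ to $\kappa-Cz_g\ge0$. These changes cancel by the end of $w_4$. Each $\theta_g$ has zero effect outside $J$, so the new path is nonnegative outside $J$. Since $C\le Cz_h\le\kappa$, Lemma 4.5 shows that the path is a run up to the end of $w_h$, where it reaches some $u\in\mathcal A_J$. The part up to $u$ consists of at most four pieces, three windows, seven steps, and the modified window. It therefore needs at most $4c_{t-1}+11$ factors.

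Make the symmetric modification in the reversed system, using the last four windows of type $J$. This gives $v\in\mathcal A_J$ that reaches the target with at most $4c_{t-1}+11$ factors. The modified path from $u$ to $v$ is nonnegative outside $J$, so $(u,v)\in Z_J$ by Lemma 4.2. The total number of factors is at most $c_t$. ∎

## 5 Upper Bounds in Dimension Five

### 5.1 Computing the Reachability Set

Slab runs are handled by the following effective form of [3, Theorem 4.2] for two counters. It is proved in Appendix A.

**Proposition 5.1.** *Let $p,q$ be states of a 2-VASS of polynomial size. From a hybrid description of $X\subseteq\mathbb N^2$, one can compute in polynomial time a hybrid description of the set of vectors reachable at $q$ from $p(X)$.*

*Proof of Theorem 1.4.* From a hybrid description of $X$, we can compute one of $F(X)$. For the identity, single steps, and the relations $Z_J$, use Lemmas 3.6 and 4.2.

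For slab runs, consider each triple $I$ and each pair of states of the 2-VASS $[\![V]\!]_{I,H+E}$. Restrict $X$ to the initial state and project away $I$. Then apply Proposition 5.1 and restore the coordinates in $I$. The restriction and the restoration are small relations.

Since $c$ is a constant, we can also compute $F^{c+2}(X)$ in polynomial time.

Let $X_{\mathrm{low}}$ be the set of reachable low configurations. It contains $s$. By Theorem 4.1, two consecutive low configurations of a run are related by $F^{c+2}$. So $X_{\mathrm{low}}$ is obtained from $X=\{s\}$ by repeatedly adding the low members of $F^{c+2}(X)$, which are found by integer programming. This takes at most $H^5$ rounds. Each round starts from a list of low singletons, so the polynomial bounds do not accumulate.

Finally, cutting a run at its last low configuration gives $\operatorname{Reach}_V(s)=F^{c+2}(X_{\mathrm{low}})$. ∎

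### 5.2 Small Counterexamples

We now bound the size of a counterexample to containment. Similar arguments are known for Parikh images over a fixed alphabet [16]. An *$M$-cell of norm at most $W$* is a set
$$(b+\operatorname{cone}(P))\cap(b+M\mathbb Z^d),$$
where $b\in\mathbb N^d$ and $P\subseteq\mathbb N^d$ have norm at most $W$. We assume $W\ge2$ and regard $d$ as fixed.

**Lemma 5.2.** *Let $X_1,X_2$ be unions of $M$-cells of norm at most $W$. If $X_1\setminus X_2$ is nonempty, it has an element of norm $(WM)^{O(1)}$.*

*Proof.* By Cramer's rule, each set $b+\operatorname{cone}(P)$ is defined by integer inequalities with entries at most some $W'\le W^{O(1)}$. So membership in $X_1$ and $X_2$ depends only on the residue modulo $M$ and on the truth values of all inequalities with entries at most $W'$.

Take $t\in X_1\setminus X_2$, and consider the vectors that agree with $t$ on these data. Writing them as $(t\bmod M)+My$ gives a feasible system in $y\in\mathbb N^d$ with entries $(WM)^{O(1)}$. Its subdeterminants have order at most $d+1$, so Lemma 3.4 gives a solution of norm $(WM)^{O(1)}$. ∎

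**Corollary 5.3.** *Let $X_1,X_2$ be unions of linear sets whose bases have norm at most $W$. Suppose that all periods lie in one set $\mathcal P\subseteq\mathbb N^d$ of norm at most $W$. If $X_1\setminus X_2$ is nonempty, it has an element of norm $W^{(|\mathcal P|+2)^{O(1)}}$.*

*Proof.* Let $M$ be the product of the absolute values of the nonzero minors of the matrix with columns $\mathcal P$. Then $M\le W^{(|\mathcal P|+2)^{O(1)}}$.

Take $x=b+\sum_{p\in P}\lambda_pp$ in one of the linear sets, and put $b':=b+\sum_p(\lambda_p\bmod M)p$. The $M$-cell given by $b'$ and $P$ contains $x$.

This cell is contained in $b+P^*$. Indeed, a vector in $\operatorname{cone}(P)\cap M\mathbb Z^d$ is a nonnegative combination of linearly independent members of $P$, and the coefficients are integers by Cramer's rule. Now apply Lemma 5.2. ∎

*Proof of the upper bounds in Theorem 1.1.* A VAS of smaller dimension can be padded with zero coordinates, so let $d=5$. Compute both reachability sets by Theorem 1.4.

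In a hybrid set, the periods of positive cost are used at most $K$ times in total. Absorbing them into the base shows that both reachability sets are unions of linear sets with bases of norm $2^{N^{O(1)}}$ and periods of polynomial norm. There are polynomially many such periods. By Corollary 5.3, a counterexample, if there is one, can be chosen with polynomially many bits.

Guess a counterexample, and test its membership in each hybrid set by integer programming. This decides non-containment and non-equivalence in nondeterministic time $N^{O(1)}$. We obtain coNP under unary encoding and, since $N\le2^{O(n)}$, coNEXPTIME under binary encoding. ∎

## 6 Polynomial Space for 3-VAS and 2-VASS

**Proposition 6.1.** *If containment fails for two 3-VAS or for two 2-VASS, there is a counterexample of exponential norm.*

The upper bounds in Theorem 1.2 follow. Guess a counterexample with $n^{O(1)}$ bits, and check it with the PSPACE algorithms for reachability [1, 2]. We prove the proposition for the two models in turn.

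### 6.1 Three-Dimensional VAS

We use the notation of Section 4.1 with $d=3$, so $J=\{j\}$ is a single coordinate. The *width* of a cycle of $[\![V]\!]_{I,B}$ is the difference between the largest and smallest values of its first stored coordinate.

For each $j$ and each sign, consider the simple cycles whose effect on $j$ has that sign. If there are any, choose one of least width. Let $T'$ consist of $T$ and the effects, in $\mathbb Z^3$, of these at most six cycles.

A *piece* is a relation contained in $\operatorname{Reach}_V$ of the form
$$\{(x,y)\in\mathbb N^3\times\mathbb N^3:\ x\ge u,\ y\ge v,\ y-x\in b+S^*\},$$
where $u,v,b$ have polynomial norm, $S\subseteq T'$, and $|S|\le3$. Every single step belongs to a piece with $S=\varnothing$.

**Lemma 6.2.** *Every pair in $Z_J$ belongs to a piece.*

*Proof.* In case (b) of Lemma 4.2, fix the two short runs and the coordinates that witness $x',y'\in\mathcal T$. The conditions on $x$ and $y$ become lower bounds, together with membership of $y-x$ in a translate of $T^*$. They imply reachability by Theorem 3.1(2). Now decompose $T^*$ by Theorem 3.5(1).

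In case (a), take a path $\pi$ from a state $p$ to a state $q$ of $[\![V]\!]_{I,B}$. Mark one visit to each of its states, and remove simple cycles between the marks. This leaves a path of polynomial length that visits all states of $\pi$.

Suppose that some removed cycle has positive effect on $j$, and let $g>0$ be the effect of the chosen positive cycle. Among any $g$ positive cycles, some nonempty subfamily has total effect divisible by $g$. Discard such subfamilies until fewer than $g$ positive cycles remain. Treat the negative cycles likewise, and discard those of zero effect.

Reinsert the remaining cycles to obtain a path $\pi'$ of polynomial length. Then $\operatorname{eff}(\pi)\in\operatorname{eff}(\pi')+S^*$, where $S$ contains the effect of the chosen cycle for each sign that occurred.

We now apply the cycle relocation of [2]. Let $r$ be a state of $\pi'$ with the largest first coordinate. Every removed cycle has width at most $r(1)$, and hence so does each chosen cycle that contributes to $S$. Rotate such a cycle to start where its second coordinate is least, and translate it to $r$. It then stays in $[0,2B]^2$.

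Thus every vector in $\operatorname{eff}(\pi')+S^*$ is the effect of a path from $p$ to $q$ that stays in $[0,2B]$ on $I$. By Theorem 3.1(1) and monotonicity, the choices $u=(p,C)$, $v=(q,C)$, and $b=\operatorname{eff}(\pi')$ define a piece. ∎

*Proof of Proposition 6.1 for 3-VAS.* Cut a run from $s$ at its last configuration $x$ of norm below $C$. Every later configuration lies in some $\mathcal A_{\{j\}}$. Take one step, jump to the last visit to the set $\mathcal A_{\{j\}}$ just entered, and repeat. There are at most three jumps, so the target lies in the image of $x$ under at most six pieces.

This image consists of reachable configurations. It is a projection of a linear system with a constant number of variables and constraints and with polynomial entries. The matrix of the system depends only on the sets $S$ of the pieces. Hence there are $n^{O(1)}$ possible matrices, each with a constant number of extreme rays.

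By Lemma 3.4, the reachability set is a union of linear sets of polynomial norm whose periods lie in a set of size $n^{O(1)}$. Corollary 5.3 gives a counterexample of norm $N^{n^{O(1)}}$, which is exponential. ∎

### 6.2 Two-Dimensional VASS

Regard the two systems as one 2-VASS with two sources. The numbers $L$ and $G$ of Theorem 3.2 are exponential. Let $m_0=O(|Q|^2)$ be its bound on the number of blocks.

For a state $r$, let $\mathcal C_r$ be the set of cycles at $r$ with length at most $L$ and nonzero effect. Choose the following members of $\mathcal C_r$.

- Choose at most four cycles whose effects generate the same cone as all effects from $\mathcal C_r$. Four generators suffice for any finitely generated cone in the plane.
- For each axis, choose a cycle with effect on that axis, if there is one, whose drop in the other coordinate is least.

Let $\mathcal D$ consist of the two unit vectors and the effects of all chosen cycles. Let $\Delta$ be the product of $|\det(f,f')|$ over all nonparallel pairs in $\mathcal D$. Since $|\mathcal D|\le6|Q|+2$, both $\Delta$ and $M:=\Delta^{m_0+1}$ are exponential.

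A subspace of $\mathbb Q^2$ is *special* if it is $\{0\}$, $\mathbb Q^2$, or a line spanned by a member of $\mathcal D$. Special subspaces are closed under sums and intersections.

**Lemma 6.3.** *Let $\theta\in\mathcal C_r$ have effect $e$. There is a special subspace $\Phi$ containing $e$ with the following property. For every $u\in\Phi\cap\Delta\mathbb Z^2$ of exponential norm, there are $k\in\mathbb N$ and a closed path $\zeta$ at $r$ such that:*

1. *$\operatorname{eff}(\zeta)=ke+u$, and both $k$ and $|\zeta|$ are at most exponential;*
2. *in a coordinate where $e$ vanishes, $\zeta$ has zero effect and drop at most that of $\theta$.*

*Proof.* If $e$ lies on an axis, let $f_1$ be the effect of the cycle chosen for that axis. Otherwise, $e$ is a positive combination of one or two linearly independent effects $f_h$ of cycles chosen at $r$. Let $\Phi$ be the span of the $f_h$.

In both cases $ae=\sum_hb_hf_h$ for integers $a\ne0$ and $b_h\ge1$ of absolute value at most $2G^2$. Since $u\in\Delta\mathbb Z^2$, Cramer's rule gives $u=\sum_hj_hf_h$ with integers $j_h$. If $\Phi$ is a line, complete $f_1$ to a basis by a unit vector to see this. For $j:=\max_h|j_h|$ we obtain
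$$u=\sum_h(j_h+jb_h)f_h-jae.$$
Let $\zeta$ consist of $j_h+jb_h\ge0$ copies of the cycle with effect $f_h$, for each $h$. If $a>0$, put $k:=ja$. If $a<0$, append $j|a|$ copies of $\theta$ and put $k:=0$. Item 2 follows from the choice of the axis cycles. ∎

*Proof of Proposition 6.1 for 2-VASS.* By Lemma 5.2, it suffices to show that every vector $t$ reachable at a state $q$ lies in an $M$-cell of exponential norm whose members are all reachable at $q$.

Take a run to $q(t)$ as in Theorem 3.2. We may assume that its cycles have nonzero effects $e_1,\ldots,e_m$. Call a vector $\nu$ of positive counts *valid* if it gives a run from the source, and write $t(\nu)$ for the target.

Validity is expressed by linear inequalities for the paths $\alpha_i$ and for the first and last iteration of each block. The associated homogeneous inequalities for a vector $h\ge0$ are
$$\sigma_i(h):=\sum_{l\le i}h_le_l\ge0\qquad(0\le i\le m).$$
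By Lemma 3.4, the counts of our run are $\nu_0+\sum_{h\in P}\lambda_hh$, where $\nu_0$ is valid, and $\|\nu_0\|$, $\|P\|$, and $|P|$ are exponential. Put $W:=M\sum_{h\in P}\|\sigma_m(h)\|$.

**Claim.** *There is an exponential even number $\lambda$ with the following property. Let $\nu$ be valid, let $P'\subseteq P$, and let $h^*:=\sum_{h\in P'}h$. If $w\in M\mathbb Z^2$ lies in the span of $\sigma_m(P')$ and $\|w\|\le W$, then $t(\nu+\lambda h^*)+w$ is reachable at $q$.*

*Proof of the claim.* Write $\sigma_i:=\sigma_i(h^*)$. Let $Y_i$ be the space of vectors supported in $\operatorname{supp}(\sigma_i)$. Let $\Phi_i$ be the subspace of Lemma 6.3 for $\theta_i$ if $h^*_i>0$, and $\{0\}$ otherwise. Define special subspaces by
$$X_0:=\{0\},\qquad X_i:=(X_{i-1}+\Phi_i)\cap Y_i.$$
By induction on $i$, we have $\sigma_i(h)\in X_i$ for all $h\in P'$. Hence $w_m:=w$ lies in $X_m\cap\Delta^{m+1}\mathbb Z^2$.

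Going backwards, we split each $w_i\in X_i\cap\Delta^{i+1}\mathbb Z^2$ as
$$w_i=w_{i-1}+u_i,\qquad w_{i-1}\in X_{i-1}\cap\Delta^i\mathbb Z^2,\qquad u_i\in\Phi_i\cap\Delta\mathbb Z^2.$$
This is trivial if $w_i$ lies in $X_{i-1}$ or in $\Phi_i$. Otherwise these spaces are distinct special lines, and Cramer's rule gives the splitting. Each step multiplies norms by at most $2G^2$. So all these vectors have exponential norm, with a bound independent of $\nu$ and $\lambda$. Note that $w_0=0$.

Start from the run with counts $\nu+\lambda h^*$. For each $i$ with $h_i^*>0$, take $k_i$ and $\zeta_i$ for $u_i$ from Lemma 6.3. After $\nu_i+\lambda h_i^*/2$ iterations of $\theta_i$, replace the next $k_i$ iterations by $\zeta_i$. This shifts the two ends of $\alpha_i$ by $w_i$, and hence the target by $w$.

It remains to check nonnegativity. Before the shift, the ends of $\alpha_i$ dominate $\lambda\sigma_i$, and $w_i$ is supported in $\operatorname{supp}(\sigma_i)$. Similarly, the point where $\zeta_i$ is inserted dominates $\lambda(\sigma_{i-1}+\sigma_i)/2$. It is therefore at least $\lambda/2$ on $\operatorname{supp}(\sigma_{i-1}+\sigma_i)$, which contains the supports of $e_i$, $w_{i-1}$, and $w_i$.

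Choose $\lambda/2$ larger than every possible value of $k_i+\|w_{i-1}\|+\|w_i\|+E|\zeta_i|+G$. On the support just mentioned, $\zeta_i$ then stays at least $G$. Outside it, nothing is shifted, and $\zeta_i$ is enabled by item 2 of Lemma 6.3. The argument of Lemma 3.3, with the ends of the $\zeta_i$ as extra cut points, covers the rest of the path. ∎

Let $P':=\{h\in P:\lambda_h\ge\lambda\}$. Reducing the coefficients $\lambda_h-\lambda$ modulo $M$, write the counts of our run as
$$\nu+\lambda h^*+M\sum_{h\in P'}\mu_hh,$$
where $\mu_h\in\mathbb N$ and $\nu$ is valid and of exponential norm. The $M$-cell with base $b:=t(\nu+\lambda h^*)$ and generators $\sigma_m(P')$ contains $t$.

By rounding its coefficients down to multiples of $M$, any member of this cell can be written as $b+M\sum_{h\in P'}\mu'_h\sigma_m(h)+w$, with $\mu'_h\in\mathbb N$ and $w$ as in the claim. The claim, applied to $\nu+M\sum_h\mu'_hh$, shows that this member is reachable. ∎

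## 7 Lower Bounds

We reduce from *state inclusion*: given a VASS with a source and two states $g,f$, is every vector reachable at $g$ also reachable at $f$? Adding a zero-effect transition from $g$ to $f$ leaves the reachability set unchanged exactly when the answer is yes. So state inclusion reduces to both equivalence and containment of VASS.

### 7.1 Storing States in Bounded Counters

The simulation of states in [11] uses three additional coordinates. We place it in the high digits of three counters that are already bounded.

**Lemma 7.1.** *Let $d\ge3$. Consider a $d$-VASS whose first three counters never exceed a given number $B$ and change by at most $B$ in each transition. Its state inclusion problem reduces in polynomial time to equivalence and to containment of $d$-VAS, under either encoding.*

*Proof.* Number the states $1,\ldots,K-1$, and put $M:=3B+1$. Define the following vectors, padded with zeros to dimension $d$:
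$$c_0(i)=(i,\,K(K-i),\,0),\qquad c_1(i)=(0,\,i,\,K(K-i)),\qquad c_2(i)=(K(K-i),\,0,\,i).$$
Read the subscripts modulo 3. Then $c_{t'}(i')+c_{t+1}(j)-c_t(i)$ is nonnegative only if $(t',i')=(t,i)$.

By symmetry, it suffices to check this for $t=0$. If $t'=1$, the first coordinate is negative. If $t'=2$, the second is negative. If $t'=0$, these coordinates are $i'-i$ and $K(i-i')+j$, which forces $i'=i$.

Let $V_1$ have the transitions $M(c_1(i)-c_0(i))$ and $M(c_2(i)-c_1(i))$ for each state $i$. For each transition $(i,a,j)$ of the VASS, it also has the transition $M(c_0(j)-c_2(i))+a$. If the source of the VASS is $i_0(s)$, the source of $V_1$ is $Mc_0(i_0)+s$.

By induction, every reachable configuration has the form $Mc_t(i)+x$, where the first three entries of $x$ lie in $[-B,2B]$. Since $M>3B$, this form is unique, and only transitions leaving $c_t(i)$ can be enabled. After a simulated transition, the codes $c_0(j)$, $c_1(j)$, $c_2(j)$ vanish in coordinates 3, 1, 2 in turn. Hence $c_2(j)$ is reached only if $x\ge0$, which maintains the induction. For $x\ge0$, such a configuration $Mc_t(i)+x$ is reachable exactly when $i(x)$ is reachable in the VASS.

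Let $V_2$ be $V_1$ with the extra transition $M(c_0(f)-c_2(g))$. The reachability set of $V_1$ is closed under this transition exactly when state inclusion holds. ∎

Two of our lower bounds are routine consequences.

First, universality of automata over a one-letter alphabet is coNP-hard [21]. Let the fourth counter count letters, and connect the accepting states to $f$. Let a separate branch reach $g$ with every value. Lemma 7.1 with $B=0$ gives coNP-hardness for unary 4-VAS.

Second, reachability is PSPACE-hard for automata with one counter confined to $[0,B]$ and binary updates [7]. Represent the value $v$ by two counters $(v,B-v)$. Add a transition from the target state to $g$ that subtracts the target vector, and make $f$ isolated. State inclusion holds exactly when the target is unreachable. This gives PSPACE-hardness for 2-VASS and, by Lemma 7.1, for 3-VAS. Theorem 1.2 is now proved.

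### 7.2 Succinct Covering by Residue Classes

The next reduction is a succinct form of that in [21]. Primes between consecutive cubes are used for a similar purpose in [9].

**Lemma 7.2.** *The following problem is coNEXPTIME-hard. Given $a,\mu,\varrho\in\mathbb N^k$ and $b\in\mathbb N$ in binary, is $\mathbb N$ the union of the sets*
$$\langle\varrho,\xi\rangle+\langle\mu,\xi\rangle\,\mathbb N,\qquad\text{where }\xi\in\{0,1\}^k\text{ and }\langle a,\xi\rangle=b\,?$$

*Proof.* Consider a 3-CNF formula given by a circuit that maps the index of a clause to its three literals. Satisfiability of such formulas is NEXPTIME-complete [19]. For all sufficiently large $i$ there is a prime in $[i^3,(i+1)^3)$ [13]. Shift the indices of the variables into this range, and associate with variable $i$ all primes in its interval.

Call a pair $(m,r)$ with $0\le r<m$ *forbidden* if some clause and some primes $p_1,p_2,p_3$, associated with the variables of its literals, satisfy two conditions:

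- $m=p_1p_2p_3$;
- for each $h$, the $h$-th literal is false when its variable has the truth value of "$p_h$ divides $r$".

Suppose that $x\in\mathbb N$ lies in no forbidden class $r+m\mathbb N$. Fix one prime for each variable, and make the variable true if this prime divides $x$. This assignment satisfies every clause. Conversely, given a satisfying assignment, the product of all primes associated with true variables lies in no forbidden class. So the forbidden classes cover $\mathbb N$ exactly when the formula is unsatisfiable.

Forbidden pairs have polynomially many bits and can be recognized in NP. Take a verifying circuit of NAND gates whose inputs include the bits of $m$ and $r$. Express a gate $z=\mathrm{NAND}(x,y)$ by the equation $x+y+2z+w=3$, with a fresh Boolean variable $w$, and require the output to be 1. Writing these equations as digits in a sufficiently large base merges them into one equation $\langle a,\xi\rangle=b$. Both $m$ and $r$ are nonnegative linear forms in $\xi$. ∎

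### 7.3 Exact Repetition with Three Bounded Counters

**Proposition 7.3.** *Containment and equivalence for 4-VAS are coNEXPTIME-hard under binary encoding.*

*Proof.* Take an instance of Lemma 7.2. We may assume that $\mu\ne0$ and $b\le\sum_ha_h$. Put
$$D:=\sum_h\mu_h,\qquad M_1:=D+1,\qquad M_2:=M_1\Bigl(1+\sum_ha_h\Bigr).$$
We build a 4-VASS that stores two integer registers $u,v$ and an output $z$ in the counters
$$(D+u,\ D+v,\ D-u-v,\ z).$$
It can test $u\ge0$, $v\ge0$, and $u+v\le0$, by subtracting $D$ from one counter and adding it back. Its first three counters have sum at most $3D$, so Lemma 7.1 applies with $B=3D$.

Initially $u=v=z=0$. One branch adds $M_1b$ to $z$ and enters $g$, where a loop adds $M_2$ to $z$. The other branch runs the following program, in which a loop may be iterated any number of times.

1. For each $h$, choose $\xi_h\in\{0,1\}$. If $\xi_h=1$, add $\mu_h$ to $u$ and add $\mu_h+M_1a_h+M_2\varrho_h$ to $z$.
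2. Perform any number of rounds, each consisting of three parts:
   - (a) loop: decrement $u$ and $v$, and add $M_2$ to $z$; then test $u\ge0$;
   - (b) loop: increment $u$; then test $u+v\le0$;
   - (c) loop: increment $v$; then test $v\ge0$.
3. Loop: decrement $u$ and $z$. Then enter $f$.

Write $m:=\langle\mu,\xi\rangle$ and $r:=\langle\varrho,\xi\rangle$. The first round starts with $(u,v)=(m,0)$.

Consider a round whose register values are $(u_0,v_0)$ at the start and $(u_i,v_i)$ after the $i$-th part. The three loops preserve $u-v$, $v$, and $u$, respectively. Together with the tests, this gives
$$u_0-v_0=u_1-v_1\ \ge\ -v_1=-v_2\ \ge\ u_2=u_3\ \ge\ u_3-v_3.$$
Thus $u-v$ never increases from one round to the next. This use of a single potential to certify many tests is related to the controlling counters of [6].

Suppose that a round starts at $(m,0)$ and preserves $u-v$. Then all three inequalities are equalities, so $u_1=0$ and $(u_3,v_3)=(m,0)$. In particular, loop (a) is iterated exactly $m$ times. Conversely, iterating every loop $m$ times is a valid round, since $m\le D$.

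Now consider a run that reaches $f$ with $u=v=0$. It leaves phase 2 with $(u,v)=(m',0)$ for some $0\le m'\le m$. If loop (a) is iterated $\ell$ times in total, the final output is
$$z=(m-m')+M_1\langle a,\xi\rangle+M_2(r+\ell).$$
By the choice of $M_1$ and $M_2$, this equals $M_1b+M_2x$ exactly when $m'=m$, $\langle a,\xi\rangle=b$, and $x=r+\ell$. The condition $m'=m$ means that every round preserves $u-v$, so $\ell$ is a multiple of $m$. Every multiple is attained.

The vectors reachable at $g$ are those with $u=v=0$ and $z\in M_1b+M_2\mathbb N$. All of them are therefore reachable at $f$ exactly when the sets of Lemma 7.2 cover $\mathbb N$. ∎

Padding with a zero coordinate transfers both lower bounds from 4-VAS to 5-VAS. This completes the proof of Theorem 1.1.

**AI Methodology.** This paper was produced by an AI system. Its proofs have not been refereed or machine-checked.

## Appendix A Proof of Proposition 5.1

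We follow the route of earlier work. Lemma A.1 is a variant of the structure theorem of Chistikov et al. [4], and Lemma A.2 is an algorithmic variant of the one-turn analysis in [3, 5]. We prove both, since we need them in a form that applies to all schemes of a VASS at once.

### A.1 Splitting a Run at an Axis

Take $L$ and $G$ from Theorem 3.2 for the given 2-VASS, and put
$$\kappa_0:=2G^3,\qquad\tau:=G+4\kappa_0G,\qquad\kappa_1:=\tau+\kappa_0G.$$
A run is *short* if it has the form in Theorem 3.2 with at most seven blocks and with length bound $\kappa_1L$ in place of $L$. Let $S_{p,q}$ be the relation given by the short runs from $p$ to $q$.

This relation is small and computable in polynomial time. Enumerate the end states, effects, and drops of the at most fifteen paths involved. Then write the inequalities for the fixed paths and for the first and last iteration of each block.

**Lemma A.1.** *Two configurations joined by a run are joined by a concatenation of at most $2L+1$ short runs. At every junction between them, the second counter is below $\tau$.*

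*Proof.* Take a run as in Theorem 3.2. Among the positive counts that give a run with the same endpoints, choose the lexicographically least vector $\nu$. Write $e_i:=\operatorname{eff}(\theta_i)$. Call a block *heavy* if its count exceeds $\kappa_1$.

Consider a stretch of consecutive cut points whose second counter is at least $\tau$. We claim that at most five heavy blocks have both ends in this stretch. Suppose that there are six, $h_1<\cdots<h_6$.

A *move* is a nonzero integer vector $z$ with $\|z\|\le G$ and $\sum_iz_ie_i(1)=0$, supported on one or two blocks of count more than $\kappa_0$. We also require the first counter to be at least $\tau$ at all cut points between these blocks. There is a move supported in $[h_1,h_3]$, found as follows with $b:=h_2$.

- If $e_b(1)=0$, take the unit vector at $b$.
- If $e_b(1)>0$, the first counter exceeds $\kappa_1$ after block $b$. It stays at least $\tau$ at all cut points up to the next block $b'$ of count more than $\kappa_0$. Take $z_b:=e_{b'}(1)$ and $z_{b'}:=-e_b(1)$.
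- If $e_b(1)<0$, argue symmetrically with the previous block of count more than $\kappa_0$.

Likewise there is a move $z'$ supported in $[h_4,h_6]$. Let $y$ and $y'$ be the effects of $z$ and $z'$ on the second counter, so that $|y|,|y'|\le2G^2$. Put $w:=z$ if $y=0$, and $w:=y'z-yz'$ otherwise. Then $w\ne0$, $\|w\|\le\kappa_0$, and $\sum_iw_ie_i=0$.

The counts $\nu\pm w$ are positive. They change cut points by at most $4\kappa_0G$, and only in coordinates whose value is at least $\tau$. By Lemma 3.3, both give runs with the same endpoints. One of them is lexicographically smaller than $\nu$, a contradiction.

Now cut the run at all cut points whose second counter is below $\tau$. This gives at most $2L+1$ segments. Each has at most seven heavy blocks, allowing one extra at each end. Unrolling the other blocks makes each segment short. ∎

### A.2 Images of Arithmetic Progressions

A *progression* is a finite or infinite arithmetic progression in $\mathbb N$. A singleton has step 1. Every progression is a hybrid set.

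Conversely, a subset of $\mathbb N$ produced by Lemma 3.6 is a union of hybrid sets with at most two periods each. Suppose that one has nonzero periods $p_1,p_2$ with costs $c_1,c_2$, where $c_1/p_1\le c_2/p_2$. Exchanging $p_1$ copies of $p_2$ for $p_2$ copies of $p_1$ does not increase the cost, so $p_2$ is needed fewer than $p_1$ times. The set is therefore a union of polynomially many progressions with polynomial first elements and steps.

**Lemma A.2.** *Let $R\subseteq\mathbb N^2$ be closed under adding $(1,1)$. Suppose that it is a union of linear sets of norm at most $D$ with at most two periods each. Let $A$ be a progression with first element $a$ and step $\delta_0\le D$.*

*Then $R(A)$ is a union of progressions with steps at most $D$ and first elements at most $a+12D^2$. They can be computed in time polynomial in $a$, $D$, and the bit length of $A$. The bit length of their last elements exceeds that of $A$ by $O(\log(D+1))$.*

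*Proof.* Fix a linear set $(u_0,v_0)+\{(u_1,v_1),(u_2,v_2)\}^*$ of $R$, and put $g_l:=v_l-u_l$. A *representation* is a triple $(x,\lambda_1,\lambda_2)\in A\times\mathbb N^2$ with
$$x\ge u_0+\lambda_1u_1+\lambda_2u_2.$$
Its *value* is $x+g_0+\lambda_1g_1+\lambda_2g_2$. By the closure property, $R(A)$ is exactly the set of values of all representations, taken over all linear sets of $R$.

A representation has *type $h\in\{1,2\}$* if $g_h>0$ and $\lambda_h\ge D$, and then we put $\delta:=g_h$. If it has neither type, it has *type 0*, and we put $\delta:=\delta_0$. Let $a^*:=a+11D^2$.

We claim that if $y$ is the value of a representation of some type, then $R(A)$ contains every $y'\equiv y\pmod\delta$ with $a^*\le y'\le y$. Suppose that $y'\notin R(A)$. Consider the representations of this type whose values are at least $y'$ and congruent to $y'$. Choose one with the least value $y''$ and, subject to this, the least sum $\lambda_1+\lambda_2$. Then $y''>y'$. For a type $h\ne0$ we even have $y''>y'+D\delta$, since $\lambda_h$ can be lowered by any amount up to $D$.

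First, $\lambda_l<2D$ whenever $g_l>0$. For type 0 this holds by definition. For the other types, lowering $\lambda_l\ge2D$ by $\delta$ would preserve the type and lower the value by $\delta g_l\le D\delta$, against minimality. It follows that $x\ge y''-5D^2>a+6D^2$.

Second, $\lambda_l<\delta_0$ whenever $g_l\le0$. Otherwise, lower $\lambda_l$ by $\delta_0$ and $x$ by $\delta_0|g_l|$. Since $u_l\ge|g_l|$, this gives a representation with the same type and value, again against minimality.

Thus $u_0+\lambda_1u_1+\lambda_2u_2\le5D^2$. We can therefore lower $x$ by $\delta_0$ for type 0, and by $\delta\delta_0\le D^2$ for the other types. The new value is smaller, still congruent to $y'$, and still at least $y'$. This contradiction proves the claim.

So $R(A)$ consists of its elements below $a^*$, together with at most one progression for each linear set, type, and residue modulo $\delta$. This progression starts below $a^*+D$ and extends to the largest value of that type and residue, possibly infinity. All these data are found by integer programs in a constant number of variables. By Cramer's rule, a finite optimum exceeds the largest constant of its program by a factor at most $(D+1)^{O(1)}$. ∎

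### A.3 The Algorithm

*Proof of Proposition 5.1.* A *node* is a pair $(r,y)$, where $r$ is a state and $0\le y<\tau$. For nodes $\sigma=(r,y)$ and $\sigma'=(r',y')$, let
$$R_{\sigma,\sigma'}:=\{(x,x'):((x,y),(x',y'))\in S_{r,r'}\}.$$
This relation is small, and it is closed under adding $(1,1)$ by monotonicity. Define
$$X^0_\sigma:=\{x:(x,y)\in S_{p,r}(X)\},\qquad X^{j+1}_{\sigma'}:=\bigcup_\sigma R_{\sigma,\sigma'}(X^j_\sigma).$$
These sets increase with $j$, since the empty run is short.

By Lemma 3.6, we can compute each $X^0_\sigma$ as a union of progressions. Choose a polynomial $D$ that bounds their first elements and steps, as well as the norms of all linear sets describing the relations $R_{\sigma,\sigma'}$.

Compute the later sets by Lemma A.2. Among progressions with the same first element and step, keep only the longest. After $j$ rounds, the steps are still at most $D$ and the first elements are at most $D+12jD^2$. This growth is additive, as in the induction of [2], so each set has polynomially many progressions for all $j\le2L$. Their last elements have polynomial bit length.

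By Lemma A.1, the set of vectors reachable at $q$ from $p(X)$ is
$$S_{p,q}(X)\ \cup\bigcup_{\sigma=(r,y)}S_{r,q}\bigl(X^{2L}_\sigma\times\{y\}\bigr).$$
A last application of Lemma 3.6 gives its hybrid description. ∎

## References

1. M. Blondin, A. Finkel, S. Göller, C. Haase, P. McKenzie. Reachability in two-dimensional vector addition systems with states is PSPACE-complete. LICS 2015. arXiv:1412.4259.
2. W. Chen, B. Fu, Y. Fu. Reachability in five-dimensional vector addition systems is PSPACE-complete. arXiv:2610.40012, 2026.
3. W. Chen, B. Fu, Y. Fu, H. Long, C. Xue, Q. Yang, Y. Zheng. 3-VASS reachability is in EXPSPACE. arXiv:2607.14983, 2026.
4. D. Chistikov, W. Czerwiński, F. Mazowiecki, Ł. Orlikowski, H. Sinclair-Banks, K. Węgrzycki. The tractability border of reachability in simple vector addition systems with states. FOCS 2024.
5. W. Czerwiński, I. Jecker, S. Lasota, Ł. Orlikowski. Reachability in 3-VASS is elementary. ICALP 2025.
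6. W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
7. J. Fearnley, M. Jurdziński. Reachability in two-clock timed automata is PSPACE-complete. *Inf. Comput.* 243, 2015.
8. J. von zur Gathen, M. Sieveking. A bound on solutions of linear integer equalities and inequalities. *Proc. AMS* 72, 1978.
9. C. Haase. Subclasses of Presburger arithmetic and the weak EXP hierarchy. CSL-LICS 2014.
10. M. Hack. The equality problem for vector addition systems is undecidable. *Theor. Comput. Sci.* 2, 1976.
11. J. Hopcroft, J.-J. Pansiot. On the reachability problem for 5-dimensional vector addition systems. *Theor. Comput. Sci.* 8, 1979.
12. R. Howell, L. Rosier, D. Huynh, H.-C. Yen. Some complexity bounds for problems concerning finite and 2-dimensional vector addition systems with states. *Theor. Comput. Sci.* 46, 1986.
13. A. E. Ingham. On the difference between consecutive primes. *Quart. J. Math.* 8, 1937.
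14. P. Jančar. Undecidability of bisimilarity for Petri nets and some related problems. *Theor. Comput. Sci.* 148, 1995.
15. Ł. Kamiński, S. Lasota. Reachability in 3-VAS. arXiv:2608.04786, 2026.
16. E. Kopczyński. Complexity of problems for commutative grammars. arXiv:1003.4105, 2010.
17. J. van Leeuwen. A partial solution to the reachability problem for vector addition systems. STOC 1974.
18. H. W. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8, 1983.
19. C. Papadimitriou, M. Yannakakis. A note on succinct representations of graphs. *Inf. Control* 71, 1986.
20. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
21. L. Stockmeyer, A. Meyer. Word problems requiring exponential time. STOC 1973.
22. A. W. To. Parikh images of regular languages: complexity and applications. arXiv:1002.1464, 2010.
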